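# Self-normalization for arbitrary relevant hypotheses in high dimension: a Student interval for every entire function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider inference on the size of a change $\delta$ in the mean of a high-dimensional time series. Self-normalized tests of relevant hypotheses avoid estimating the long-run covariance matrix, but so far they have been built for one norm at a time. We show that self-normalization is possible for every hypothesis. From five independent Gaussian vectors we construct a confidence interval for $g(\delta)$ that is valid in finite samples for every entire function $g$, every dimension and every covariance matrix. For Gaussian time series this turns any test from the white noise model with known variance into a test whose level does not depend on the covariance, at the cost of a constant factor in the sample size. An invariance principle for separately affine statistics extends the interval to nonlinear time series with three moments and exponentially growing dimension, without conditions on the spectrum or on the signal. As an application we determine, up to constants, the smallest component size at which the signal strength per active component of Quanz and Dette (2025) can be tested. Up to logarithms it is $n^{-1/2}$, whereas their result requires $n^{-1/4}$.

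*MSC:* Primary 62M10; secondary 62G10, 62G15, 62H15.

*Keywords:* high-dimensional time series, relevant hypotheses, self-normalization, minimax testing.

## 1. Introduction

When many time series are recorded together, an event that disturbs the system is likely to move the means of some of them. The useful question is then whether the change is large enough to matter. If $\delta\in\mathbb R^p$ is the difference between the mean vectors after and before the change, this leads to the *relevant hypotheses*

$$H_0:\|\delta\|^2\le\Delta\qquad\text{versus}\qquad H_1:\|\delta\|^2>\Delta. \tag{1.1}$$

The measure $\|\cdot\|$ and the threshold $\Delta$ are dictated by the application.

The main obstacle is the unknown long-run covariance matrix $\Gamma$. Self-normalization (Lobato, 2001; Shao and Zhang, 2010) removes it from the problem. For the hypothesis $\delta=0$ in high dimension this was done by Wang and Shao (2020) and Wang et al. (2022). For functional time series, Dette, Kokot and Volgushev (2020) treat (1.1) with the $L^2$-norm, and Bastian (2026) treats the supremum norm.

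Quanz and Dette (2025) consider high-dimensional time series. They use the Euclidean norm and the signal strength per active component, $\|\delta\|_{2,0}=\|\delta\|_2/\sqrt{\|\delta\|_0}$. Their theory needs a bounded effective rank and a signal strong enough to make the statistic asymptotically linear. For $\|\cdot\|_{2,0}$ it also needs $\delta_\ell^2\gtrsim(\log p\,\log s)^{3/2}n^{-1/2}$ for each of the $s$ active components. Each of these constructions is tied to one particular statistic.

Much more is known in the *white noise model*

$$Y=\delta+\tau Z,\qquad Z\sim\mathcal N(0,I_p),\qquad \tau\text{ known}. \tag{1.2}$$

Optimal or nearly optimal procedures exist there for non-smooth norms, sparse alternatives and the number of active components (Cai and Low, 2011; Collier, Comminges and Tsybakov, 2017; Carpentier and Verzelen, 2019; Kania et al., 2025). They rely on the exact law of the noise.

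Optimality results for an unknown covariance matrix mainly concern Euclidean separation. They either estimate functionals of that matrix or assume partial knowledge of it (Blanchard and Fermanian, 2021; Liu, Gao and Samworth, 2021; Wang, Yang and Tsybakov, 2024). When $p/n$ is large, even $\|\Gamma\|$ cannot be estimated up to a fixed factor, because a spike below $\sqrt{p/n}$ cannot be detected consistently (Onatski, Moreira and Hallin, 2013).

This paper asks which hypotheses can be tested without any knowledge of $\Gamma$, and at what cost in power. We call a procedure *pivotal* if its level is guaranteed for all covariance matrices. We do not require its size to equal the nominal level.

**Main contributions.**

1) *A Student interval for every entire function.* Let $V_1,\dots,V_5$ be independent $\mathcal N(\delta,\Sigma)$ vectors. For $r>0$ we define a set $\mathcal C$ of complex weights such that

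$$\mathbb P\Big(\min_{c\in\mathcal C}\operatorname{Re} g\Big(\sum_{i=1}^5c_iV_i\Big)>g(\delta)\Big)\le\frac{\pi^2}{6r^2}.$$

This holds for every $p$, $\delta$, $\Sigma$ and every entire function $g$ that is real on $\mathbb R^p$ (Theorem 4.1). The power function of any test in model (1.2) is such a function. Consequently, for Gaussian time series, every hypothesis about $\delta$ has a pivotal test that is minimax optimal up to a constant factor in the sample size (Theorem 4.5).

2) *Nonlinear time series.* We prove a Gaussian approximation for statistics that are affine in each block mean separately. Its error is polynomial in the number of blocks and does not involve $\Gamma$ (Theorem 4.2). This yields pivotal intervals for non-Gaussian data, including at points where derivatives of $g$ vanish (Theorems 4.3 and 4.4).

3) *Signal strength per active component.* We give a pivotal test for $\|\delta\|_{2,0}$ that does not recover the support. It has power once the active components satisfy

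$$\delta_\ell^2\gtrsim\frac{\|\Gamma\|}{n}\cdot\frac{\log(e+p/s^2)}{\log(e+s^2/p)},$$

and this order cannot be improved (Theorem 4.6).

Several ingredients have a history. Removing a Gaussian bias by adding imaginary noise is due to Stefanski (1989); Stefanski, Novick and Devanarayan (2005) generate that noise from replicates. Unbiased estimation of polynomials by multi-affine forms goes back to Halmos (1946). Zhou, Li and Zhang (2021) and Chang and Kuchibhotla (2026) combine it with Taylor expansions.

Inference from a few block estimates appears in Ibragimov and Müller (2010) and Kuchibhotla, Balakrishnan and Wasserman (2024), where the estimates must be nearly normal or have a controlled median bias. Degenerate problems are studied by Drton and Xiao (2016), Kim and Ramdas (2024) and Sturma, Drton and Leung (2024). Our Lemma A.1 is a spherical relative of Falconer's (1980) theorem on the continuity of plane integrals. To our knowledge, the coverage inequality and the resulting pivotal procedures are new.

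## 2. Testing for relevant changes with an arbitrary measure of size

### 2.1 Notations

We write $|\cdot|$ for the Euclidean norm of real or complex vectors, $\|\Sigma\|$ for the spectral norm and $\|X\|_{L^q}=(\mathbb E|X|^q)^{1/q}$. The product $z^\top z'$ involves no complex conjugation. The vectors $Z,Z'$ are independent and standard normal, and $\zeta=(Z+\mathrm iZ')/\sqrt2$.

Let $\mathcal E$ be the set of entire functions on $\mathbb C^p$ that are real on $\mathbb R^p$. For $g\in\mathcal E$ put

$$\mathcal V^2(g;\delta,\Sigma):=\mathbb E\big|g(\delta+\Sigma^{1/2}\zeta)-g(\delta)\big|^2=\sum_{j\ge1}\frac1{j!}\big\langle D^jg(\delta),\Sigma^{\otimes j}D^jg(\delta)\big\rangle. \tag{2.1}$$

The second equality follows from the orthogonality of the monomials in $\zeta$. For a polynomial $g$, this is the variance of the best unbiased estimator of $g(\delta)$ from one $\mathcal N(\delta,\Sigma)$ observation with known, nonsingular $\Sigma$. The quantity $\mathcal V$ increases with $\Sigma$, and $\mathcal V^2(g;\delta,t\Sigma)\le t\,\mathcal V^2(g;\delta,\Sigma)$ for $t\le1$.

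For a measurable $f$ of polynomial growth, define the entire function

$$\mathsf G_\tau f(z)=(2\pi\tau^2)^{-p/2}\int f(y)\,e^{-(y-z)^\top(y-z)/(2\tau^2)}\,\mathrm dy.$$

For real $x$ it equals $\mathbb Ef(x+\tau Z)$. The Hermite coefficients of $f(x+\tau\,\cdot)$ are given by the tensors $\tau^jD^j\mathsf G_\tau f(x)$. Parseval's identity therefore gives the isometry of Bargmann (1961),

$$\mathbb E|\mathsf G_\tau f(x+\tau\zeta)|^2=\mathbb E|f(x+\tau Z)|^2. \tag{2.2}$$

In particular, for real $f$,

$$\mathcal V^2(\mathsf G_\tau f;\delta,\Sigma)\le\frac{\|\Sigma\|}{\tau^2}\operatorname{Var}f(\delta+\tau Z)\qquad\text{if }\|\Sigma\|\le\tau^2. \tag{2.3}$$

### 2.2 Statistical model

As in Quanz and Dette (2025), we observe

$$X_j=\begin{cases}\mu+\eta^{(1)}_j,& 1\le j\le k_0,\\ \mu+\delta+\eta_j^{(2)},& k_0<j\le n.\end{cases} \tag{2.4}$$

The errors $\eta^{(i)}_j=f_i(\varepsilon_j,\varepsilon_{j-1},\dots)$ are centered and square integrable, and the innovations $\varepsilon_j$ are i.i.d. The long-run covariance matrices of the two error processes are $\Gamma_1$ and $\Gamma_2$.

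The location $k_0$ is unknown. We assume that $k\le k_0\le n-k$ for a given integer $k$, typically a fixed fraction of $n$. We put

$$\Gamma=\Gamma_1+\Gamma_2,\qquad\tau_n^2=\|\Gamma\|/k.$$

None of our procedures uses $\Gamma$ or a bound on it.

### 2.3 Test procedure

**Contrasts.** Take the first $k$ and the last $k$ observations. Split each of these windows into an *outer half* and an *inner half* of length $\lfloor k/2\rfloor$, the outer halves being at the two ends of the sample.

To form $N$ *contrasts* from the two outer halves, or from the two inner halves, cut $2N$ consecutive pieces of length $b=\lfloor k/(4N)\rfloor$ from each half. Discard the odd pieces and call the even ones *blocks*. The $i$th contrast is the mean of the $i$th late block minus the mean of the $i$th early block. Its expectation is $\delta$.

**Weights.** For $r>0$ let

$$\mathcal C=\Big\{c\in\mathbb C^5:\ \sum_ic_i=1,\ \ \sum_ic_i^2=0,\ \ \sum_i|c_i|^2=\tfrac25(1+r^2)\Big\}. \tag{2.5}$$

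With $u_0=(1,\dots,1)^\top/\sqrt5$, the elements of $\mathcal C$ are

$$c=5^{-1/2}\big(u_0+ry_1+\mathrm i\sqrt{1+r^2}\,y_2\big),$$

where $y_1,y_2$ are real orthonormal vectors orthogonal to $u_0$. A uniformly distributed pair $(y_1,y_2)$ defines the uniform distribution on $\mathcal C$. For a nominal level $\alpha\in(0,1)$ we take $r=2/\sqrt\alpha$.

**Gaussian data.** Given five contrasts $V_1,\dots,V_5$ and $g\in\mathcal E$, our lower confidence bound is

$$L(g)=\min_{c\in\mathcal C}\operatorname{Re}g\Big(\sum_ic_iV_i\Big). \tag{2.6}$$

For linear $g$ this is Student's bound with multiplier $2r$.

Now let $\Theta_0\subset\mathbb R^p$ be an arbitrary nonempty null hypothesis. For each $\tau\in\{2^j:j\in\mathbb Z\}$, let $\phi_\tau:\mathbb R^p\to[0,1]$ be a test of level $1/4$ for $\Theta_0$ in model (1.2). Form ten outer contrasts, and compute (2.6) for $g=\mathsf G_\tau\phi_\tau$ twice: as $L'_\tau$ from the first five contrasts and as $L_\tau$ from the last five. Reject $\Theta_0$ if

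$$\hat\tau:=\max\{\tau:L_\tau'>1/2\}\ \text{ exists and }\ L_{\hat\tau}>1/4. \tag{2.7}$$

**General data.** Fix $g\in\mathcal E$ and a degree $d\ge1$. Put

$$m=4\lceil15\log(kp)\rceil,\qquad J=\lceil4(d+1)/\alpha\rceil.$$

First form $m$ inner contrasts. Let $\hat B$ be the box whose $\ell$th side runs from the $(m/4)$th smallest to the $(m/4)$th largest of their $\ell$th coordinates. Draw $\hat\delta$ uniformly from $\hat B$, and let $q$ be the Taylor polynomial of $g$ of degree $d$ at $\hat\delta$.

There is a unique symmetric function $\tilde q$ of $d$ vectors that is affine in each of them and satisfies $\tilde q(z,\dots,z)=q(z)$. For any center $x$ it is given by

$$\tilde q(x+z_1,\dots,x+z_d)=\sum_{A\subset\{1,\dots,d\}}\frac{(d-|A|)!}{d!}\,D^{|A|}q(x)\big[(z_a)_{a\in A}\big]. \tag{2.8}$$

Next form $5d$ outer contrasts $V_{ai}$, where $a\le d$ and $i\le5$. Draw $c^{(1)},\dots,c^{(J)}$ independently and uniformly from $\mathcal C$, and compute

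$$T_j=\operatorname{Re}\tilde q\Big(\sum_ic^{(j)}_iV_{1i},\dots,\sum_ic_i^{(j)}V_{di}\Big).$$

The confidence bounds are

$$\hat L=\min_jT_j+\min_{\hat B}(g-q),\qquad\hat U=\max_jT_j+\max_{\hat B}(g-q). \tag{2.9}$$

A null hypothesis on which $g\le t$ is rejected if $\hat L>t$.

**Remark 2.1.**

(a) If $g$ is a polynomial of degree at most $d$, then $q=g$ and the box is not needed. Examples are $\sum_\ell\delta_\ell^{2j}$ and the minors of a matrix-valued change.

(b) The change point is not estimated, and no bandwidth or trimming parameter has to be chosen. The observations between the two windows are not used, so the transition may also be gradual.

## 3. Relevant hypotheses for the signal strength per active component

We now consider the null hypothesis $\|\delta\|_{2,0}^2\le\Delta$. Its closure is the whole ball $\{|\delta|^2\le p\Delta\}$, and power functions are continuous under Gaussian noise. A test that is valid on the entire null hypothesis therefore has no power inside this ball. Some lower bound on the active components is unavoidable, and the question is how small it may be.

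Let $\mathcal D(a)$ be the set of nonzero vectors whose nonzero entries have modulus at least $a$. For $1\le s\le p$ and $\kappa\in(0,1]$ we test

$$\begin{aligned}H_0&:\ \delta\in\mathcal D(a),\quad\|\delta\|_{2,0}^2\le\Delta,\\ H_1&:\ \delta\in\mathcal D(a),\quad\|\delta\|_0\ge s,\quad\|\delta\|^2_{2,0}\ge(1+\kappa)\Delta.\end{aligned} \tag{3.1}$$

Let $C_1,C_2$ be large constants depending only on $\kappa$, and put

$$\psi(s,p)=\frac{\log(e+p/s^2)}{\log(e+s^2/p)},\qquad\tau^2=\frac{a^2}{C_1\psi(s,p)}.$$

Rescale the data, $a$ and $\Delta$ so that $\tau=1$. If $s^2\le C_2p$, define

$$\varphi_j(y)=y^j\,\mathbb 1\{|y|>a/2\}-\mathbb E\big[Z_1^j\,\mathbb 1\{|Z_1|>a/2\}\big],\qquad j=0,2. \tag{3.2}$$

If $s^2>C_2p$, put $\omega^2=\frac12\log(s^2/p)$ and define

$$\varphi_0(y)=1-\int_0^1e^{\omega^2t^2/2}\cos(\omega ty)\,\mathrm dt,\qquad\varphi_2(y)=y^2-1. \tag{3.3}$$

In model (1.2), $\sum_\ell\varphi_0(Y_\ell)$ estimates $\|\delta\|_0$ and $\sum_\ell\varphi_2(Y_\ell)$ estimates $|\delta|^2$. Statistics of this kind are used by Jin (2008), Collier, Comminges and Tsybakov (2017) and Carpentier and Verzelen (2019).

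We apply (2.9) with $d=m$ to $g=\mathsf G_1f$, where

$$f(y)=\sum_{\ell=1}^p\big\{\varphi_2(y_\ell)-(1+\kappa/2)\Delta\,\varphi_0(y_\ell)\big\},$$

and reject $H_0$ if

$$\hat L>0. \tag{3.4}$$

## 4. Main results

Section 4.1 states the two general results on which the rest depends. Sections 4.2 and 4.3 give the guarantees for the procedures of Sections 2 and 3. All proofs are in the appendix.

### 4.1 A coverage inequality and an invariance principle

**Theorem 4.1.** *Let $V_1,\dots,V_5$ be independent $\mathcal N(\delta,\Sigma)$ vectors, where $p$, $\delta$ and $\Sigma$ are arbitrary. Let $r>0$ and $g\in\mathcal E$, and put $T(c)=\operatorname{Re}g(\sum_ic_iV_i)$.*

*(a) We have*

$$\mathbb P\Big(\min_{c\in\mathcal C}T(c)>g(\delta)\Big)\le\frac{\pi^2}{6r^2}.$$

*(b) Let $g$ be a polynomial of degree at most $d$. If $c^{(1)},\dots,c^{(J)}$ are uniform on $\mathcal C$ and independent of each other and of the data, then*

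$$\mathbb P\Big(\min_{j\le J}T(c^{(j)})>g(\delta)\Big)\le\frac{\pi^2}{6r^2}+\frac{2(d+1)}J.$$

*(c) For a universal constant $C$,*

$$\mathbb E\max_{c\in\mathcal C}|T(c)-g(\delta)|^2\le C\,\mathcal V^2\big(g;\delta,2(1+r^2)\Sigma\big).$$

Part (a) imposes no growth condition, so $T(c)$ need not even be integrable.

For time series we use the physical dependence measure of Wu (2005). Let $\tilde\eta_j^{(i)}$ be obtained from $\eta_j^{(i)}$ by replacing $\varepsilon_0$ with an independent copy.

**Assumption 4.1.**

**(A1)** There are $K>0$ and $\gamma\in(0,1)$ such that for all $u\in\mathbb R^p$, $j\ge0$ and $i=1,2$,

$$\big\|u^\top(\eta^{(i)}_j-\tilde\eta^{(i)}_j)\big\|_{L^3}\le K\gamma^j\,(u^\top\Gamma_iu)^{1/2}.$$

**(A2)** $\log p\le k^{1/3}$.

Condition (A1) concerns only one-dimensional projections. It is preserved, with the same constants, by every linear transformation of the data, so it does not restrict the eigenvalues of $\Gamma$. For independent observations it amounts to a bound on the standardized third absolute moments of the projections. It also holds for arbitrary linear mixtures of independent nonlinear scalar series that satisfy it with common constants.

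**Theorem 4.2.** *Let Assumption 4.1 hold. Let $V_1,\dots,V_N$ be outer contrasts with block length $b$, and let $\hat\delta$ be as in Section 2.3. There is a random vector $\delta^*$ with the following property.*

*Let $Y_1,\dots,Y_N$ be independent $\mathcal N(\delta,\Gamma/b)$ vectors, independent of $\delta^*$. Let $T(x,v_1,\dots,v_N)$ be a measurable $\mathbb R^J$-valued function that is affine in each $v_i$ separately. Then, for every convex Borel set $A\subset\mathbb R^J$,*

$$\big|\mathbb P\big(T(\hat\delta,V_1,\dots,V_N)\in A\big)-\mathbb P\big(T(\delta^*,Y_1,\dots,Y_N)\in A\big)\big|\le CN^{8/7}J^{7/4}k^{-1/7},$$

*where $C$ depends only on $K$ and $\gamma$.*

### 4.2 Statistical guarantees for the methods of Section 2

From now on $C_0$ is a sufficiently large universal constant and $\beta\in(0,1)$. We write

$$e_n=Cd^3k^{-1/7},$$

where $C$ depends only on $K$, $\gamma$ and $\alpha$.

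**Theorem 4.3 (coverage).** *Under Assumption 4.1, the bounds (2.9) satisfy*

$$\mathbb P\big(\hat L>g(\delta)\big)\le\alpha+e_n,\qquad\mathbb P\big(\hat U<g(\delta)\big)\le\alpha+e_n$$

*for all $g\in\mathcal E$, all $\delta\in\mathbb R^p$ and all $\Gamma_1,\Gamma_2$.*

**Theorem 4.4 (length).** *Let Assumption 4.1 hold. With probability at least $1-\beta-e_n$, both $\hat L$ and $\hat U$ lie within distance $R$ of $g(\delta)$ in each of the following cases.*

*(a) The function $g$ is a polynomial of degree at most $d$, and*

$$R=C_0\beta^{-1/2}\,\mathcal V\big(g;\delta,C_0\Gamma/(\alpha k)\big).$$

*(b) We have $g=\mathsf G_\tau f$ with $\tau^2\ge C_0\tau_n^2/(\alpha\beta)$,*

$$R=\big(\operatorname{Var}f(\delta+\tau Z)\big)^{1/2}+B(kp)^{-8},$$

*and one of the following holds:*

- *(i) $f(y)=\sum_\ell f_\ell(y_\ell)$, each $f_\ell$ is a polynomial of degree at most two plus a function bounded by $B$, and $d\ge m$;*
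- *(ii) $f$ is any measurable function bounded by $B$, and $d\ge m\operatorname{tr}(\Gamma)/\|\Gamma\|$.*

By (a), the length is at most of the order of the standard deviation of the best unbiased estimator that knows $\Gamma$ and sees a fixed fraction of a Gaussian sample. The fraction does not depend on the degree. By (b), an additive statistic from the white noise model can be self-normalized whenever $\log p=o(k^{1/21})$.

For Gaussian data neither additivity nor a condition on the effective rank is needed.

**Theorem 4.5 (every hypothesis).** *Let the errors be linear processes in Gaussian innovations, and let (A1) hold. Put $e_n'=C\sqrt p\,\gamma^{k/40}$, where $C$ depends only on $K$ and $\gamma$. For every $\Theta_0$ and every family $(\phi_\tau)$ as in Section 2.3, the test (2.7) has the following properties.*

*(a) For all $\delta\in\Theta_0$ and all $\Gamma_1,\Gamma_2$, it rejects with probability at most $\alpha+e_n'$.*

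*(b) If $\mathbb E\phi_\tau(\delta+\tau Z)\ge3/4$ for some $\tau$ in the grid with $\tau^2\ge C_0\tau_n^2/(\alpha\beta)$, it rejects with probability at least $1-\beta-e_n'$.*

This result is minimax optimal in the following sense. Fix any measure of size in (1.1), any $\Delta$, and any structural restriction on $\delta$, such as sparsity. Let $\varrho(\tau)$ be the minimax separation in model (1.2) at error probabilities $1/4$, and let $\phi_\tau$ be minimax tests. The function $\varrho$ is nondecreasing, since noise can always be added. By Theorem 4.5, the pivotal test has power at every separation exceeding

$$\varrho\big(2\sqrt{C_0/(\alpha\beta)}\,\tau_n\big).$$

Conversely, take i.i.d. $\mathcal N(0,\sigma^2I_p)$ errors, $k_0=k$ and $\mu=-\delta$. By sufficiency, this submodel is equivalent to (1.2) with $\tau=\sigma/\sqrt k=\tau_n/\sqrt2$. Hence, for $\alpha,\beta\le1/4$, no test succeeds below $\varrho(\tau_n/\sqrt2)$, even if it knows the change point and the law of the noise.

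### 4.3 Statistical guarantees for the method of Section 3

**Theorem 4.6.** *Let $k\to\infty$.*

*(a) Let (A1) hold with fixed constants, and let $\log p=o(k^{1/21})$. The test (3.4) rejects with probability at most $\alpha+o(1)$, uniformly over $H_0$ in (3.1) and over all $\Gamma_1,\Gamma_2$. It rejects with probability at least $1-\beta-o(1)$, uniformly over $H_1$, if*

$$a^2\ge\frac{C_0C_1}{\alpha\beta}\,\tau_n^2\,\psi(s,p).$$

*(b) Let the errors be i.i.d. $\mathcal N(0,\sigma^2I_p)$, with $\sigma$ and $k_0=k$ known. Suppose that $s\to\infty$, $s\le p/8$, $\kappa\le1/2$ and $\Delta/(\tau_n^2\log p)\to\infty$. There is a universal $c>0$ such that, if*

$$a^2\le c\,\tau_n^2\,\psi(s,p),$$

*the two maximal error probabilities of any test for (3.1) add up to at least $0.9-o(1)$.*

**Remark 4.7.**

(a) Suppose that $k\asymp n$ and $\|\Gamma\|\asymp1$, and fix $\epsilon>0$. The critical size of $a^2$ is $\log(p)/n$ for $s\le p^{1/2-\epsilon}$ and $1/(n\log p)$ for $s\ge p^{1/2+\epsilon}$. In the second case the test works even though each active component may be smaller than its own standard error.

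(b) If $\|\Gamma\|$ is much larger than $\max_\ell\Gamma_{\ell\ell}$, support recovery can require less signal than Theorem 4.6(a). By Lemma A.3, if $a^2>200m\max_\ell\Gamma_{\ell\ell}/k$, then with probability tending to one the sides of $\hat B$ that exclude zero are exactly the active components.

(c) The generality has a price. Our procedures are conservative, whereas the tests of Quanz and Dette (2025) have exact asymptotic size at the boundary under their assumptions. The constants and the exponent $1/21$ are not optimized, and we have not studied the finite sample performance numerically. For non-Gaussian data and a non-additive $f$, the level holds in general, but Theorem 4.4(b) gives power only when the effective rank is at most a small power of $k$.

## Appendix: Proofs

### A.1 Proof of Theorem 4.1

Let

$$\mathcal S=\big\{\sqrt{1+r^2}\,(x+\mathrm iy):x,y\in\mathbb R^5\text{ orthonormal}\big\}.$$

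For $u$ in the unit sphere $\mathbb S^4$, let $\mathcal W(u)=\{w\in\mathcal S:u^\top w=1\}$. Then $\sqrt5\,\mathcal C=\mathcal W(u_0)$.

The pairs $(u,w)$ with $w\in\mathcal W(u)$ form a single orbit of the orthogonal group $O(5)$. Let $(u,w)$ have the invariant distribution on this orbit. Both marginals and both conditional distributions are then uniform. The law of $w$ is invariant under $w\mapsto e^{\mathrm i\theta}w$, because this map preserves $\mathcal S$ and commutes with $O(5)$.

**Lemma A.1.** *Let $F:\mathbb S^4\to[0,1]$ be measurable. Put $\bar F=\mathbb EF(u)$, and let $h(w)$ be the average of $F$ over $\{u\in\mathbb S^4:u^\top w=1\}$. Then*

$$\mathbb E\operatorname*{ess\,inf}_{\theta}h(e^{\mathrm i\theta}w)\ge\bar F-\frac{\pi}{\sqrt6\,r}\sqrt{\bar F}.$$

*Proof.* Put $\lambda=1/(1+r^2)$ and write $w=\lambda^{-1/2}(x+\mathrm iy)$. The unit vectors $u$ with $u^\top(e^{\mathrm i\theta}w)=1$ are

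$$u=\sqrt\lambda\,(x\cos\theta-y\sin\theta)+\sqrt{1-\lambda}\,v,$$

where $v$ ranges over the unit sphere of the three-dimensional space $\{x,y\}^\perp$.

Given $w$, draw $u$ and $u'$ independently and uniformly from these sets for the angles $0$ and $\theta$. The inner product of two independent uniform points on a two-dimensional sphere is uniform on $[-1,1]$. Hence $u^\top u'$ is uniform on an interval of length $2(1-\lambda)$ with center $\lambda\cos\theta$.

The law of $(u,u')$ is rotation invariant, so

$$\chi(\theta):=\mathbb E\big[h(w)h(e^{\mathrm i\theta}w)\big]=\mathbb E[F(u)F(u')]=\mathbb E\,\Psi(u^\top u').$$

Here $\Psi(t)$ is the average of $F(u)F(u')$ over all pairs with inner product $t$. This function does not depend on $\theta$, and $0\le\Psi\le\bar F$. Comparing the two uniform distributions in total variation gives

$$\chi(0)-\chi(\theta)\le\bar F\,\frac{\lambda(1-\cos\theta)}{2(1-\lambda)}=\bar F\,\frac{1-\cos\theta}{2r^2}. \tag{A.1}$$

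Let $h_j(w)$, $j\in\mathbb Z$, be the Fourier coefficients of $\theta\mapsto h(e^{\mathrm i\theta}w)$. By invariance and Parseval's identity,

$$\chi(\theta)=\sum_j\mathbb E|h_j|^2\cos j\theta.$$

Divide (A.1) by $1-\cos\theta$ and let $\theta\to0$. Fatou's lemma gives $\sum_jj^2\,\mathbb E|h_j|^2\le\bar F/(2r^2)$. By the Cauchy–Schwarz inequality,

$$\mathbb E\sum_{j\ne0}|h_j|\le\Big(\frac{\pi^2}3\cdot\frac{\bar F}{2r^2}\Big)^{1/2}.$$

Finally, $\mathbb Eh_0=\bar F$, and $h(e^{\mathrm i\theta}w)\ge h_0-\sum_{j\ne0}|h_j|$ for almost all $\theta$. ∎

**Reduction to a fixed function.** Let $\Xi$ be the $p\times5$ matrix with columns $V_i-\delta$, so that $\sum_ic_iV_i=\delta+\Xi c$ for $c\in\mathcal C$. If $O$ is an independent Haar-distributed orthogonal matrix, then $\Xi O$ has the same law as $\Xi$. We may therefore replace $\Xi$ by $\Xi O$ and condition on $\Xi$. Put

$$H(w)=g(\delta+\Xi w/\sqrt5)-g(\delta),\qquad\mathcal M=\{w\in\mathcal S:\operatorname{Re}H(w)\le0\}.$$

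The function $H$ is entire on $\mathbb C^5$, and $H(0)=0$. The vector $u=Ou_0$ is uniform on $\mathbb S^4$, and $\sqrt5\,O\mathcal C=\mathcal W(u)$.

**Proof of (a).** The event in question is $u\in E$, where

$$E=\{u:\mathcal W(u)\cap\mathcal M=\emptyset\}.$$

This set is open because $\mathcal M$ is compact. Let $F$ be continuous with $0\le F\le\mathbb 1_E$. Then $h$ is continuous and vanishes on $\mathcal M$.

For every $w$, the mean of $\operatorname{Re}H(e^{\mathrm i\theta}w)$ over $\theta$ is $\operatorname{Re}H(0)=0$. Thus every circle $\{e^{\mathrm i\theta}w\}$ meets $\mathcal M$, and the left side in Lemma A.1 is zero. It follows that $\bar F\le\pi^2/(6r^2)$. Now let $F$ increase to $\mathbb 1_E$.

**Proof of (b).** Let $\nu(u)=\mathbb P(w\in\mathcal M\mid u)$ and $F=(1-\nu)^J$. The conditional probability to be bounded is $\bar F$.

Since $H$ has degree at most $d$, its average over any $d+1$ equally spaced points of a circle $\{e^{\mathrm i\theta}w\}$ is zero. So $\mathcal M$ contains at least a fraction $1/(d+1)$ of every such circle. Using $t(1-t)^J\le1/J$ for $t\in[0,1]$, the invariance of the law of $w$ and Lemma A.1, we obtain

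$$\frac1J\ge\mathbb E[F(u)\nu(u)]=\mathbb E[h(w)\mathbb 1_{\mathcal M}(w)]\ge\frac1{d+1}\Big(\bar F-\frac\pi{\sqrt6\,r}\sqrt{\bar F}\Big).$$

The subtracted term is at most $\frac12\big(\bar F+\pi^2/(6r^2)\big)$, which proves (b).

**Proof of (c).** Away from the origin, the cone $\mathcal Q=\{c\in\mathbb C^5:c^\top c=0\}$ is a complex manifold. Cover the compact set $\mathcal Q\cap\{|c|=1\}$ by finitely many holomorphic charts contained in $\{|c|<2\}$, and apply the sub-mean value inequality in each chart. This gives a fixed finite measure $\xi$ on $\mathcal Q\cap\{|c|\le2\}$ such that every entire function $G$ satisfies

$$\max_{c\in\mathcal Q,\,|c|=1}|G(c)|^2\le\int|G|^2\,\mathrm d\xi.$$

Apply this to $G(c)=g(\delta+t\,\Xi c)-g(\delta)$ with $t^2=\frac25(1+r^2)$.

For $c\in\mathcal Q$, the real and imaginary parts of $c$ are orthogonal and have equal length. Hence $\Xi c$ has the law of $|c|\Sigma^{1/2}\zeta$. On the support of $\xi$ we therefore have $\mathbb E|G(c)|^2\le\mathcal V^2(g;\delta,4t^2\Sigma)$, and (c) follows. ∎

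### A.2 Proof of Theorem 4.2

In this section $C$ depends only on $K$ and $\gamma$. We may assume that $k$ is large and $N\le k^{1/8}$, since otherwise the bound is trivial. We use two published results.

- **Bentkus (2003).** Let $\xi_1,\dots,\xi_M$ be i.i.d. centered vectors in $\mathbb R^J$ with identity covariance. For every convex set $A$,
$$\Big|\mathbb P\Big(M^{-1/2}\sum_i\xi_i\in A\Big)-\mathbb P(Z\in A)\Big|\le400\,J^{1/4}\,\mathbb E|\xi_1|^3/\sqrt M.$$
- **Ball (1993).** The Gaussian surface area of a convex set in $\mathbb R^J$ is at most $4J^{1/4}$. Hence passing to its outer or inner parallel set at distance $t$ changes its standard Gaussian measure by at most $4J^{1/4}t$. Both parallel sets are convex.

The *own innovations* of a block are those whose indices lie in the block or in the discarded piece before it. Different blocks have disjoint sets of own innovations.

For a block in regime $i\in\{1,2\}$, let $S$ be the sum of its errors divided by $\sqrt b$. Let $S^*$ be the conditional expectation of $S$ given the own innovations.

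**Lemma A.2.** *For every $u\in\mathbb R^p$,*

$$\|u^\top(S-S^*)\|_{L^2}\le C\gamma^b(u^\top\Gamma_iu)^{1/2}.$$

*Let $\mathcal G$ be a $\sigma$-field independent of the own innovations. Let $\Lambda:\mathbb R^p\to\mathbb R^J$ be a $\mathcal G$-measurable affine map, and let $Z$ be independent of $\mathcal G$. Then, for every convex Borel set $A$,*

$$\big|\mathbb P(\Lambda(S)\in A)-\mathbb P(\Lambda(\Gamma_i^{1/2}Z)\in A)\big|\le CJ^{7/4}b^{-1/7}+Cpb\gamma^{2b}.$$

*The same bound, without the last term, holds for $S^*$.*

*Proof.* By (A1) the errors lie in the range of $\Gamma_i$. After a linear transformation we may assume that $\Gamma_i$ is the identity, and we drop the index $i$. For unit vectors $u$,

$$\begin{gathered}\big\|u^\top(\eta_j-\mathbb E[\eta_j\mid\varepsilon_{j-l},\dots,\varepsilon_j])\big\|_{L^3}\le C\gamma^l,\\ \Big\|\sum_{j=1}^lu^\top\eta_j\Big\|_{L^3}\le C\sqrt l,\qquad\Big|\operatorname{Var}\sum_{j=1}^lu^\top\eta_j-l\Big|\le C.\end{gathered} \tag{A.2}$$

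The first bound follows from (A1) by adding one innovation at a time to the conditioning. The second follows by applying Burkholder's inequality to each lag of the martingale decomposition (Wu, 2007, Theorem 1). The third holds because the first makes the autocovariances decay geometrically. Summing the first bound over the block proves the first claim of the lemma.

Given $\mathcal G$, the condition $\Lambda(x)\in A$ can be written as $Ux\in A'$, where $U$ has at most $J$ orthonormal rows and $A'$ is convex.

Put $M=\lfloor b^{2/7}\rfloor$. Divide the block into $M$ runs of length $l=\lfloor b/M\rfloor$, leaving fewer than $M$ observations. Let $R_j$ be the conditional expectation of the sum over the $j$th run, given the innovations of that run. The $R_j$ are i.i.d. and independent of $\mathcal G$.

By (A.2), the projection of $\sqrt b\,S-\sum_jR_j$ on any fixed unit vector has $L^2$-norm at most $CM$. By Jensen's inequality the same holds with $S^*$ in place of $S$. Also by (A.2), the conditional covariance $\Omega$ of $UR_1$ satisfies $\|\Omega^{1/2}-\sqrt{b/M}\,I\|\le C$. We may assume that $b$ is so large that $\Omega\succeq lI/4$. Then

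$$W=M^{-1/2}\sum_j\Omega^{-1/2}UR_j\qquad\text{satisfies}\qquad\mathbb E\big[|US^*-W|^2\mid\mathcal G\big]\le CJM^2/b.$$

Moreover, $\mathbb E[|\Omega^{-1/2}UR_1|^3\mid\mathcal G]\le CJ^{3/2}$.

Apply the results of Bentkus and Ball, conditionally on $\mathcal G$, to the parallel sets of $A'$ at distance $t=b^{-1/7}$. With Chebyshev's inequality, the error for $S^*$ is at most

$$CJ^{7/4}M^{-1/2}+4J^{1/4}t+\frac{CJM^2}{bt^2}\le CJ^{7/4}b^{-1/7}.$$

For $S$, use the distance $2t$ and add $\mathbb P(|S-S^*|>t)\le Cpb\gamma^{2b}$. ∎

Let $b_0=\lfloor k/(4m)\rfloor$ be the length of the inner blocks, and put

$$\sigma_\ell^2=\Gamma_{\ell\ell}/b_0\le8m\Gamma_{\ell\ell}/k.$$

Define $B^*$ and $\delta^*$ in the same way as $\hat B$ and $\hat\delta$, with every inner block sum $S$ replaced by $S^*$.

**Lemma A.3.** *With probability at least $1-C/k$, the following hold. Both $\hat B$ and $B^*$ contain $\delta$, their $\ell$th sides have length at most $5\sigma_\ell$, and the uniform distributions on the two boxes differ by at most $C/k$ in total variation.*

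*Proof.* A coordinate with $\sigma_\ell=0$ is free of noise and can be ignored. The modified inner contrasts $V_i^*$ are i.i.d. By (A2), $b_0$ is at least a constant multiple of $k^{2/3}$. By Lemma A.2 with $J=1$, the distribution function of $(V^*_{i\ell}-\delta_\ell)/\sigma_\ell$ is within $0.005$ of the standard normal one.

So this variable is at most $-1/4$ with probability at least $0.39$, and it is below $-2$ with probability at most $0.03$. The analogous statements hold for the upper tail. By Hoeffding's inequality, outside an event of probability

$$4p\exp(-2\cdot0.14^2m)\le4/k,$$

each side of $B^*$ extends between $\sigma_\ell/4$ and $2\sigma_\ell$ on both sides of $\delta_\ell$.

By the first claim of Lemma A.2 and Chebyshev's inequality, $|V_{i\ell}-V^*_{i\ell}|\le\sigma_\ell/(kp)$ for all $i$ and $\ell$, outside an event of probability $Cmp(kp)^2\gamma^{2b_0}\le C/k$. The endpoints of the two boxes then differ by at most $\sigma_\ell/(kp)$. Each coordinate contributes at most $C/(kp)$ to the total variation distance, and all claims follow. ∎

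**Proof of Theorem 4.2.** We replace the blocks in reverse order of time.

*Late outer blocks.* Starting with the last block, replace each sum $S$ by an independent $\mathcal N(0,\Gamma_2)$ vector. When a block is replaced, every other argument of $T$ is a function of earlier innovations, of the Gaussian vectors already inserted and of the randomization used for $\hat\delta$. These variables are independent of the own innovations of the block, and $T$ is affine in $S$. Hence Lemma A.2 applies.

*Inner blocks.* Replace $\hat\delta$ by $\delta^*$. Conditioning on all innovations and using Lemma A.3, we see that this changes the probability by at most $C/k$.

*Early outer blocks.* The vector $\delta^*$ is independent of the own innovations of these blocks. We can therefore replace their sums by $\mathcal N(0,\Gamma_1)$ vectors as in the first step.

We have $b\ge k/(8N)\ge k^{7/8}/8$, so (A2) gives $pb\gamma^{2b}\le Cb^{-1/7}$. The total error is at most $CNJ^{7/4}b^{-1/7}+C/k$, which is the claimed bound. ∎

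### A.3 Proofs of Theorems 4.3 and 4.4

Condition on the weights. The vector $(T_j-q(\delta))_{j\le J}$ is a function of $\hat\delta$ and the $N=5d$ outer contrasts. It is affine in each contrast, because each contrast enters exactly one argument of $\tilde q$.

By Theorem 4.2, the probability that this vector lies in a given convex set changes by at most $e_n$ if we pass to the *Gaussian version*. In that version $\hat\delta$ is replaced by $\delta^*$, and the contrasts are replaced by independent $\mathcal N(\delta,\Gamma/b)$ vectors $Y_{ai}$.

In the Gaussian version we condition on $\delta^*$, so that $q$ is fixed. The five stacked vectors $(Y_{1i},\dots,Y_{di})$, $i\le5$, are i.i.d. Gaussian with mean $(\delta,\dots,\delta)$. The function $\tilde q$ is a polynomial of degree at most $d$ whose value at this mean is $q(\delta)$. Hence Theorem 4.1 applies to $\tilde q$.

**Proof of Theorem 4.3.** By Theorem 4.1(b) and the choice of $r$ and $J$,

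$$\mathbb P\big(\min_jT_j>q(\delta)\big)\le\frac{\pi^2\alpha}{24}+\frac\alpha2+e_n\le\alpha+e_n.$$

If $\min_jT_j\le q(\delta)$ and $\delta\in\hat B$, then $\hat L\le g(\delta)$. Lemma A.3 completes the proof for $\hat L$. For $\hat U$, replace $g$ by $-g$. ∎

**Proof of Theorem 4.4(a).** Use (2.8) with $x=\delta$. For independent centered $z_1,\dots,z_d$, its terms are orthogonal. The squared coefficients of the terms of order $j$ add up to

$$\binom dj\frac{((d-j)!)^2}{(d!)^2}=\frac{(d-j)!}{j!\,d!}\le\frac{(e/d)^j}{j!}.$$

By (2.1), it follows that

$$\mathcal V\big(\tilde q;(\delta,\dots,\delta),I_d\otimes\Sigma\big)\le\mathcal V(q;\delta,e\Sigma/d).$$

We have $bd\ge k/40$ and $1+r^2\le5/\alpha$. Theorem 4.1(c) therefore gives, in the Gaussian version,

$$\mathbb E\big[\max_j|T_j-q(\delta)|^2\mid\delta^*\big]\le C'\,\mathcal V^2\big(q;\delta,C'\Gamma/(\alpha k)\big) \tag{A.3}$$

with a universal constant $C'$. In case (a) we have $q=g$. Apply Markov's inequality, and then Theorem 4.2 with $A=[-R,R]^J$. ∎

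For part (b) we need a bound on the Taylor remainder.

**Lemma A.4.** *Let $|f|\le B$ and $g=\mathsf G_\tau f$. Let $q$ be the Taylor polynomial of $g$ of degree $d$ at $x_0\in\mathbb R^p$. Then, for $x\in\mathbb R^p$,*

$$\|(g-q)(x+\tau\zeta/4)\|_{L^2}\le B\,2^{-d}\exp\big(3|x-x_0|^2/\tau^2\big).$$

*The left side is an upper bound for both $|g(x)-q(x)|$ and $\mathcal V(g-q;x,\tau^2I_p/16)$.*

*Proof.* Let $g_1=\mathsf G_{\sqrt3\tau/2}f$. The integral formula gives $|g_1(x'+\mathrm iy)|\le B\exp(2|y|^2/(3\tau^2))$ for real $x',y$. By the semigroup property and analytic continuation,

$$g(\cdot+\mathrm iy)=\mathsf G_{\tau/2}[g_1(\cdot+\mathrm iy)].$$

So (2.2) yields

$$\|g(x'+\mathrm iy+\tau\zeta/2)\|_{L^2}\le B\exp\big(2|y|^2/(3\tau^2)\big). \tag{A.4}$$

For $z\in\mathbb C$, expand

$$F(z)=g\big(x_0+z(x-x_0+\tau\zeta/4)\big)=\sum_jz^jF_j.$$

For $|z|=2$, the vector $z\zeta/4$ has the law of $\zeta/2$. Hence (A.4) gives $\|F(z)\|_{L^2}\le B\exp(3|x-x_0|^2/\tau^2)$. By Cauchy's formula and Minkowski's inequality, $\|F_j\|_{L^2}$ is at most $2^{-j}$ times this bound. The remainder equals $\sum_{j>d}F_j$, which proves the inequality.

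The last claim is the decomposition of the second moment into squared mean and variance. ∎

**Proof of Theorem 4.4(b).** Let $x$ and $x_0$ lie in a box with sides at most $5\sigma_\ell$. For $C_0\ge1200$,

$$\frac{3(x_\ell-x_{0\ell})^2}{\tau^2}\le\frac{600\,m\Gamma_{\ell\ell}}{k\tau^2}\le\frac{m\Gamma_{\ell\ell}}{2\|\Gamma\|}.$$

In case (ii), apply Lemma A.4 to $f$. In case (i), apply it in dimension one to the bounded part of each $f_\ell$; the polynomial parts leave no remainder. In both cases the exponent in the lemma is at most $d/2$. Thus $|g(x)-q(x)|$ and $\mathcal V(g-q;x,\tau^2I_p/16)$ are at most

$$R_0:=pBe^{-d/6}\le pB(kp)^{-10}.$$

Put $v^2=\operatorname{Var}f(\delta+\tau Z)$. On the event of Lemma A.3, (2.3) and the triangle inequality give $\mathcal V(q;\delta,\tau^2I_p/16)\le v+R_0$. By the scaling property of $\mathcal V$, the right side of (A.3) is then at most $\beta(v+R_0)^2$, provided that $C_0\ge16C'^2$ and $C'\ge1$.

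By Markov's inequality and Theorem 4.2, the actual data satisfy $\max_j|T_j-q(\delta)|\le v+R_0$ with probability at least $1-\beta-e_n$. If the event of Lemma A.3 also holds, both bounds in (2.9) lie within $v+3R_0\le R$ of $g(\delta)$. ∎

### A.4 Proof of Theorem 4.5

We may assume that $b=\lfloor k/40\rfloor$ is large, since otherwise $e_n'\ge1$. Normalize a block as in Lemma A.2. For a Gaussian linear process, $S^*$ is Gaussian, and by (A.2) its covariance lies between $I/2$ and $2I$. The difference $S-S^*$ is a function of the earlier innovations.

Given these innovations, the law of $S$ is therefore within total variation distance $|S-S^*|$ of the law of $S^*$. Moreover, $\mathbb E|S-S^*|\le C\sqrt p\,\gamma^b$. Replace the twenty blocks in reverse order of time. At a cost of $e_n'$, we may thus assume that the ten contrasts are independent $\mathcal N(\delta,\Sigma)$ vectors with $\Sigma\preceq2\Gamma/b$.

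Write $g_\tau=\mathsf G_\tau\phi_\tau$ and fix $\theta_0\in\Theta_0$. The Taylor expansion at $\theta_0$, the Cauchy–Schwarz inequality and (2.3) give

$$|g_\tau(z)-g_\tau(\theta_0)|^2\le e^{|z-\theta_0|^2/\tau^2}-1.$$

Since $g_\tau(\theta_0)\le1/4$, we have $L_\tau'\le1/2$ for all large $\tau$. So $\hat\tau$ exists as soon as one of the $L_\tau'$ exceeds $1/2$.

(a) Condition on the first five contrasts. For $\delta\in\Theta_0$, rejection implies $L_{\hat\tau}>1/4\ge g_{\hat\tau}(\delta)$. By Theorem 4.1(a), this has probability at most $\alpha$.

(b) Let $\tau_0$ be the value of $\tau$ in the statement. By Theorem 4.1(c) and (2.3), for all $\tau\ge\tau_0$,

$$\mathbb E|L_\tau-g_\tau(\delta)|^2=\mathbb E|L'_\tau-g_\tau(\delta)|^2\le\frac{C'\tau_n^2}{\alpha\tau^2}$$

with a universal constant $C'$. These bounds form a geometric series over the grid. If $C_0$ is large, then with probability at least $1-\beta$ all these deviations are smaller than $1/8$.

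On that event $L'_{\tau_0}>1/2$, so $\hat\tau\ge\tau_0$. It follows that $g_{\hat\tau}(\delta)>3/8$ and hence $L_{\hat\tau}>1/4$. ∎

### A.5 Proof of Theorem 4.6

**Proof of (a).** We work in the units of Section 3, so that $\tau=1$ and $a^2=C_1\psi(s,p)$. Put

$$Q_0=\|\delta\|_0,\qquad Q_2=|\delta|^2,\qquad\hat Q_j=\sum_\ell\varphi_j(\delta_\ell+Z_\ell),\qquad\epsilon=\kappa/50.$$

We claim that, if first $C_2$ and then $C_1$ are chosen large enough, every $\delta\in\mathcal D(a)$ satisfies, for $j=0,2$,

$$|\mathbb E\hat Q_j-Q_j|\le\epsilon Q_j,\qquad\text{and}\qquad(\operatorname{Var}\hat Q_j)^{1/2}\le\epsilon Q_j\ \text{ if }Q_0\ge s. \tag{A.5}$$

In both cases below, the inactive coordinates contribute mean zero.

*Case $x:=s^2/p>C_2$.* For $t\ne0$ we have $\mathbb E\varphi_0(t+Z_1)=1-\sin(\omega t)/(\omega t)$. For $C_2\ge3$ we also have $a^2\omega^2\ge C_1/4$. So the bias of $\hat Q_0$ is at most $2Q_0/\sqrt{C_1}$. Its standard deviation is at most

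$$\sqrt p\,e^{\omega^2/2}=sx^{-1/4}\le sC_2^{-1/4}.$$

The statistic $\hat Q_2$ is unbiased and has variance $2p+4Q_2$. If $Q_0\ge s$, then

$$Q_2\ge sa^2\ge C_1\sqrt p\,\frac{\sqrt x}{\log(e+x)}\ge\frac{C_1\sqrt p}2.$$

This proves (A.5) in the first case.

*Case $s^2\le C_2p$.* Here $a^2\ge C_3\log(e+p/s^2)$, where $C_3=C_1/\log(e+C_2)$ can be made arbitrarily large. For $|t|\ge a\ge1$, the bound $\mathbb P(|Z_1|\ge a/2)\le4/a^2$ gives

$$\|\varphi_0(t+Z_1)-1\|_{L^2}\le4/a,\qquad\|\varphi_2(t+Z_1)-t^2\|_{L^2}\le6t^2/a.$$

So the active coordinates contribute at most $6Q_j/a$ to the bias and to the standard deviation. The inactive coordinates contribute a variance of at most

$$Cpe^{-a^2/10}\le Cs^2e^{1-C_3/10},$$

with a universal constant $C$. Since $Q_2\ge Q_0$, this proves (A.5) in the second case.

Now $g(\delta)=\mathbb E\hat Q_2-(1+\kappa/2)\Delta\,\mathbb E\hat Q_0$. Under $H_0$ we have $Q_2\le\Delta Q_0$, so (A.5) gives $g(\delta)\le0$. Since $d=m=o(k^{1/21})$, we have $e_n\to0$, and the level follows from Theorem 4.3.

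Under $H_1$ we have $(1+\kappa/2)\Delta Q_0\le(1-\kappa/4)Q_2$. Hence (A.5) gives

$$g(\delta)-\big(\operatorname{Var}f(\delta+Z)\big)^{1/2}\ge(\kappa/4-4\epsilon)Q_2\ge\kappa Q_2/6.$$

Moreover, $Q_2\ge\max(1,\Delta)$. The summands of $f$ are therefore polynomials of degree at most two plus functions bounded by $B=C(\kappa)pQ_2$. The condition on $a$ is exactly the condition $\tau^2\ge C_0\tau_n^2/(\alpha\beta)$ of Theorem 4.4(b). That theorem shows that $\hat L>0$ with probability at least $1-\beta-o(1)$.

**Proof of (b).** We use moment matching, as in Cai and Low (2011), Wu and Yang (2019) and Carpentier and Verzelen (2019). As explained after Theorem 4.5, it suffices to consider model (1.2). We rescale so that $\tau=1$. After renaming $c$, the assumptions become $a^2\le c\,\psi(s,p)$ and $\Delta/\log p\to\infty$.

We first construct a signed measure $\nu=\nu_+-\nu_-$ with total mass $1$ and total variation at most $2$. It is supported on $\{a\le|t|\le C\sqrt{\log p}\}$ and satisfies

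$$\frac{s^2}p\sum_{j\ge1}\frac1{j!}\Big(\int t^j\,\mathrm d\nu\Big)^2\le10^{-3}. \tag{A.6}$$

If $s^2\le p$, take the point mass at $a$. With $x=p/s^2$, the left side of (A.6) is at most $x^{-1}((e+x)^c-1)\le4c$, which suffices for small $c$.

If $s^2>p$, let $C_4$ be a large universal constant and put

$$j_0=\lceil C_4\log(e+s^2/p)\rceil,\qquad M=\sqrt{j_0/10},\qquad a_0=M/(4j_0).$$

Let $P$ be a polynomial of degree at most $j_0$ whose maximal modulus on $[-M,M]$ is $\|P\|$. Bernstein's inequality gives $|P'|\le2j_0\|P\|/M$ on $[-a_0,a_0]$. Therefore

$$\|P\|\le2\max_{a_0\le|t|\le M}|P(t)|.$$

By the Hahn–Banach and Riesz theorems, there is a signed measure $\nu$ on $\{a_0\le|t|\le M\}$, of total variation at most $2$, with $\int P\,\mathrm d\nu=P(0)$ for all such $P$. The sum in (A.6) is then at most

$$4\sum_{j>j_0}(eM^2/j)^j\le4\cdot3^{-j_0}.$$

So (A.6) holds for large $C_4$. Finally, $a\le a_0$ if $c$ is small.

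We now define two priors. Let $x_-\le1/2$ be the mass of $\nu_-$, so that $\nu_+$ has mass $1+x_-$. Put $\lambda=s/(p-s)\le1/7$, and let $\pi_\pm$ be the probability measure that consists of $\lambda\nu_\pm$ and an atom at zero. Under the prior $\Pi_\pm$, the first $s$ coordinates of $\delta$ equal $(0.95(2+x_-)\Delta)^{1/2}$, and the others are i.i.d. with law $\pi_\pm$.

For large $k$, both priors are supported on vectors in $\mathcal D(a)$ with $\|\delta\|_0\ge s$. The number of active coordinates is $s(2+x_-+o_{\mathbb P}(1))$ under $\Pi_+$ and $s(1+x_-+o_{\mathbb P}(1))$ under $\Pi_-$. The random coordinates contribute $O_{\mathbb P}(s\log p)=o_{\mathbb P}(s\Delta)$ to $|\delta|^2$.

Hence $\|\delta\|_{2,0}^2/\Delta$ tends to $0.95$ under $\Pi_+$. Under $\Pi_-$ it is at least $0.95\cdot\frac53-o_{\mathbb P}(1)$, and $0.95\cdot\frac53>\frac32$. So $\Pi_+(H_0)\to1$ and $\Pi_-(H_1)\to1$.

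The density of $\pi_-*\mathcal N(0,1)$ is at least half the standard normal density. Expanding in Hermite polynomials, the $\chi^2$-divergence between the two mixtures in one coordinate is at most

$$2\lambda^2\sum_{j\ge1}\frac1{j!}\Big(\int t^j\,\mathrm d\nu\Big)^2.$$

By (A.6), the $\chi^2$-divergence between the two laws of $Y$ is at most $e^{0.003}-1$. Their total variation distance is therefore below $0.1$, and (b) follows. ∎
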